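\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Gscal}{\mathrm{Gscal}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\IP}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Generalized K\"ahler metrics of constant scalar curvature on unstable Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the existence half of the semiclassical Yau--Tian--Donaldson conjecture of Apostolov, Pym and Streets for all anticanonically polarized Poisson Fano manifolds of cohomogeneity one, with no K\"ahler--Einstein hypothesis. In particular the odd symplectic Grassmannians, which are K-unstable Fano manifolds of Picard number one, carry generalized K\"ahler structures of constant scalar curvature with arbitrarily small Poisson tensor. The same construction gives such structures in every K\"ahler class of the compactified cotangent bundle of $\PP^n$, including the second Hirzebruch surface.
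\end{abstract}

\section{Introduction}

Many simple Fano manifolds are K-unstable and so have no K\"ahler--Einstein metric. This paper concerns a way of compensating for the instability with a holomorphic Poisson structure $\sigma$, much as a Higgs field can compensate for the instability of a vector bundle. The metrics to look for are then generalized K\"ahler, with Poisson tensor a multiple of $\sigma$, and we ask that their generalized scalar curvature \cite{Goto1,ASU} be constant. Such structures are called \emph{cscGK}.

Apostolov, Pym and Streets \cite{APS} have defined Poisson K-polystability for a Poisson manifold with a K\"ahler class. Their \emph{semiclassical Yau--Tian--Donaldson conjecture} says that it is equivalent to the existence of cscGK structures with Poisson tensor $\lambda\sigma$ for small $\lambda$. They prove the existence statement on K\"ahler--Einstein Fano manifolds. Like the earlier results of \cite{Goto2,ASU}, theirs is obtained by perturbing a K\"ahler metric of constant scalar curvature. It therefore leaves open the case of a K-unstable manifold, where there is no such metric to perturb and where $\lambda=0$ must be excluded.

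We shall prove the existence statement, in the anticanonical class, for every Poisson Fano manifold on which a compact group of Poisson automorphisms acts with cohomogeneity one (Theorem~\ref{main}). The K-unstable manifolds in this class include the odd symplectic Grassmannians, and on these we obtain cscGK structures unconditionally, for every $\lambda\neq0$ (Corollary~\ref{odd}). We also treat all K\"ahler classes on $\PP(T^*\PP^n\oplus\mathcal O)$, none of which contains a K\"ahler metric of constant scalar curvature (Theorem~\ref{exist}). For $n=1$ this is the Hirzebruch surface proposed in \cite{APS} as an unstable manifold stabilized by its Poisson structure. We do not prove the converse implication of the conjecture.

The proof begins with a dichotomy. Either stability forces the manifold to be K\"ahler--Einstein, or the manifold compactifies a homogeneous symplectic vector bundle. In the second case we write down generalized K\"ahler structures depending on one function of one variable. They generalize the K\"ahler metrics of Calabi \cite{Calabi} and Koiso--Sakane \cite{KS}, and are higher-dimensional relatives of Hitchin's $SU(2)$-invariant bi-Hermitian metrics on $\PP^2$ and the second Hirzebruch surface \cite{Hitchin}. A cancellation involving the Lee form reduces the curvature equation to a second order equation, which we solve by shooting.

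\section{Scalar curvature and stability}

We regard 2-forms as maps $T\to T^*$ and bivectors as maps $T^*\to T$, and follow the conventions of \cite{APS}.

\begin{defn}
A \emph{symplectic generalized K\"ahler structure} on a complex manifold $X=(M,J)$ is a symplectic form $F$ taming $J$ such that $I=-F^{-1}J^*F$ is integrable. Its \emph{Poisson tensor} is the holomorphic bivector with real part $(J-I)F^{-1}$.
\end{defn}

We use the following criterion of Gualtieri \cite[\S5--6]{Gualtieri}. Let $Q$ be the imaginary part of a holomorphic Poisson structure, and let $F$ be a closed real 2-form satisfying
\begin{equation}\label{brane}
FJ+J^*F+FQF=0.
\end{equation}
Then $I=J+QF$ is an integrable complex structure. If $F$ also tames $J$, it is a symplectic generalized K\"ahler structure, and its Poisson tensor has real part $-Q$. We shall check \eqref{brane} on blocks of complex dimension two, using linear algebra familiar from \cite{AGG}.

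\begin{lemma}\label{block}
On a complex vector space of dimension two, let $\Omega$ be a nonzero $(2,0)$-form, $\omega$ a real $(1,1)$-form, and $0<\xi<1$. If $\omega^2=2\xi(1-\xi)\,\Omega\wedge\bar\Omega$, then $F=\omega-\xi(\Omega+\bar\Omega)$ satisfies \eqref{brane} with $Q=(\Im\Omega)^{-1}$, and $F^2=2\xi\,\Omega\wedge\bar\Omega$.
\end{lemma}
\begin{proof}
The formula for $F^2$ is immediate and gives $(\Omega+F)^2=0$. The imaginary part of $\Omega+F$ is nondegenerate, so $\Omega+F$ has type $(2,0)$ for a unique complex structure $I$. From $(\Im\Omega)J=\Re\Omega$ and $(\Im\Omega)I=\Re\Omega+F$ we get $I=J+QF$. The real form $F=(\Omega+F)-\Omega$ pairs $T^{0,1}_I$ trivially with $T^{0,1}_J$, which means $FI+J^*F=0$.
\end{proof}

Let $g$ be the Hermitian metric with fundamental form $\omega=F^{1,1}$. It satisfies $dd^c\omega=0$. Write $\Delta=-d^*d$ and $f=\log(dV_F/dV_g)$, where $dV_F$ is the symplectic volume form. The \emph{generalized scalar curvature} is
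\[
\Gscal=\mathrm{Scal}_g-\tfrac12|d\omega|^2-2\Delta f-|df|^2 .
\]
Here we use the norm on forms. With the tensor norm, the second term is the usual $-\frac1{12}|H|^2$ for $H=d^c\omega$.

Let $\Lambda$ be contraction with $\omega$, let $\theta=\Lambda d\omega$ be the Lee form, and let $\rho_C$ be the Ricci form of the volume form $dV_g$. Every Hermitian metric satisfies \cite{Gauduchon}
\begin{equation}\label{herm}
\mathrm{Scal}_g=2\Lambda\rho_C+d^*\theta-\tfrac12|d\omega|^2,\qquad
2\Lambda\, i\partial\bar\partial h=\Delta h-\IP{\theta,dh},
\end{equation}
and $dd^c\omega=0$ implies $d^*\theta+|\theta|^2=|d\omega|^2$ (see \cite{AI}). Hence
\begin{equation}\label{gscal}
\Gscal=2\Lambda\rho_C-|\theta|^2-2\Delta f-|df|^2 .
\end{equation}

We turn to stability. A test configuration for $X$ is \emph{Poisson} if $\sigma$ extends to a $\CC^*$-invariant Poisson structure tangent to its fibres. The pair $(X,\sigma)$, with a given K\"ahler class, is \emph{Poisson K-polystable} if every Poisson test configuration has Donaldson--Futaki invariant $\mathrm{DF}\geq0$, with equality only if the central fibre is isomorphic to $(X,\sigma)$ as a Poisson variety \cite{APS}. On a Fano manifold the class will always be $2\pi c_1(X)$. We need three results about Fano manifolds.
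\begin{itemize}
\item[(S1)] A special test configuration is $\mathrm{Proj}$ of the Rees algebra of the filtration of $\bigoplus_k H^0(K_X^{-k})$ defined by a valuation. Its invariant $\mathrm{DF}$ is a positive multiple of the log discrepancy of the valuation minus its expected vanishing order \cite{BHJ,Fujita2,Li}.
\item[(S2)] Let a reductive group $G$ act on $X$. Suppose all $G$-equivariant special test configurations have $\mathrm{DF}\geq0$, with equality only if the central fibre is isomorphic to $X$. Then $X$ is K\"ahler--Einstein \cite{DS}.
\item[(S3)] If $X$ is K\"ahler--Einstein and $(X,\sigma)$ is Poisson K-polystable, then for all small $\lambda\in\CC$ there is a cscGK structure in $2\pi c_1(X)$ with Poisson tensor $\lambda\sigma$ \cite[Theorem 1]{APS}.
\end{itemize}

\section{Poisson manifolds of cohomogeneity one}

Let $(X,\sigma)$ be a Poisson Fano manifold. We say that it has \emph{cohomogeneity one} if a compact connected group $K$ acts by Poisson biholomorphisms with an orbit of real codimension one.

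\begin{defn}
Such a manifold is of \emph{bundle type} if the following hold.
\begin{itemize}
\item There is a $\CC^*$-action commuting with $K$, whose fixed set consists of two $K$-orbits $Z$ and $Z'$.
\item The open sets $\E=X\setminus Z'$ and $\E'=X\setminus Z$ are homogeneous holomorphic vector bundles over $Z$ and $Z'$, on which $\CC^*$ acts with weights $1$ and $-1$.
\item On $\E$, the tensor $\sigma$ is the inverse of a linear symplectic form on the fibres.
\end{itemize}
\end{defn}

The sphere bundles of an invariant Hermitian metric on $\E$ are connected invariant hypersurfaces, hence $K$-orbits. So the stabilizer $K_o$ of a point $o\in Z$ is transitive on the unit sphere of $\E_o$, and in particular acts irreducibly. Write $2n$ for the rank of $\E$. By Schur's lemma we may scale the metric so that, together with the symplectic form, it defines an $Sp(n)$-structure. The classification of transitive actions on spheres \cite[7.13]{Besse} then shows that
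\begin{equation}\label{onto}
K_o\longrightarrow Sp(n)\quad\text{is surjective.}
\end{equation}

\begin{prop}\label{dich}
Let $(X,\sigma)$ be a Poisson Fano manifold of cohomogeneity one, and let $G=K^{\CC}$. Then either every $G$-equivariant special test configuration is Poisson, or $(X,\sigma)$ is of bundle type.
\end{prop}
\begin{proof}
We may assume $\sigma\neq0$. The $G$-variety $X$ is spherical of rank one (see \cite{Delcroix2}). Thus each $H^0(K_X^{-k})$ is a sum of distinct irreducible modules $V_\lambda$, and the weights of the Borel eigenvectors in $\CC(X)$ form a lattice $\mathcal M$ of rank one. Since $K_X$ is canonically a Poisson module \cite{Polishchuk}, $\sigma$ lifts to a $G$-invariant graded Poisson bracket on the anticanonical ring.

Suppose first that $X$ is not horospherical. Let $\val$ be the invariant valuation of an equivariant special test configuration. It filters the anticanonical ring by submodules and defines a linear form on $\mathcal M$. If $V_\nu$ occurs in $V_\lambda V_\mu$ or in $\{V_\lambda,V_\mu\}$, then $\lambda+\mu-\nu$ lies in $\mathcal M$ and is a sum of positive roots. All such elements lie on a single ray. Because $X$ is not horospherical, some product $V_\lambda V_\mu$ contains a $V_\nu$ with $\nu\neq\lambda+\mu$ \cite[\S7]{Timashev}. The filtration is multiplicative, so $\val\leq0$ on this ray. It follows that the filtration is also compatible with the bracket. The Rees algebra is therefore a Poisson algebra, and the test configuration is Poisson.

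Suppose now that $X$ is horospherical. Its open orbit is $G/H$, where $H$ is the kernel of a character $\chi$ of a parabolic subgroup $P$. The action of $P/H=\CC^*$ extends to $X$, and the complement of the open orbit consists of two flag manifolds $Z,Z'$, which it fixes \cite{Pasquier,Timashev}. The action is free on $G/H$, so the normal weights along $Z$ and $Z'$ are $\pm1$. By \cite{BB}, the sets $X\setminus Z'$ and $X\setminus Z$ are homogeneous vector bundles, with $\CC^*$ acting by scalars.

Decompose $\sigma=\sum\sigma_j$ into $\CC^*$-weight components. At the base point, a nonzero $\sigma_j$ is an eigenvector for the maximal torus, of weight $j\chi$ up to a fixed sign. The weights of $\wedge^2(\mathfrak g/\mathfrak h)$ are sums of one or two negative roots. So the $j$ which occur are nonzero and all have the same sign. Label the two ends so that $\sigma$ has negative weights under scalar multiplication on $\E=X\setminus Z'$. Then
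\[
\sigma=\sigma_{-2}+\sigma_{-1},
\]
where $\sigma_{-2}\in H^0(Z,\wedge^2\E)$, and $\sigma_{-1}$ is a linear bivector, with an anchor $\E^*\to TZ$. As above, $K_o$ is transitive on the unit sphere of $\E_o$. Hence $\sigma_{-2}$ is zero or nondegenerate, and the anchor is zero or injective.

If $\sigma_{-2}\neq0$, then \eqref{onto} holds. The connected centre of $K_o$ acts trivially on $\E_o$ and fixes no nonzero vector of $T_oZ$, so the anchor vanishes. Now $\sigma_{-1}$ is given by an element of $\E_o^*\otimes\wedge^2\E_o$ fixed by $-1\in Sp(n)$, and is zero. Thus $(X,\sigma)$ is of bundle type.

It remains to exclude $\sigma=\sigma_{-1}$, in which case $\E^*$ is a Lie algebroid. If the anchor is injective, its image is an invariant foliation of $Z$, whose leaves are flag manifolds $Z_1$ of positive dimension. Then $K_X|_{Z_1}=K_{Z_1}\otimes\det TZ_1$ is trivial, which is impossible on a Fano manifold. If the anchor is zero, then $\E_o^*$ is a nonabelian Lie algebra on which $K_o$ acts by automorphisms. It is semisimple, by irreducibility. But transitivity on the sphere would then carry a nilpotent element to a semisimple one.
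\end{proof}

\begin{example}\label{grass}
Let $W$ be a symplectic vector space of dimension $2N$, and extend its form by zero to $W\oplus\CC\mathbf e$. For $1\leq k\leq N-1$, the \emph{odd symplectic Grassmannian} $IG(k+1,2N+1)$ parametrizes the isotropic $(k+1)$-planes of $W\oplus\CC\mathbf e$. It is a Fano manifold of Picard number one with nonreductive automorphism group \cite{Mihai,Pasquier}.

Let $Z\cong IG(k,2N)$ be the set of planes containing $\mathbf e$, and $Z'=IG(k+1,2N)$ the set of planes contained in $W$. A plane outside $Z'$ has the form $S+\CC(\mathbf e+z)$ with $S\in IG(k,2N)$ and $z\in S^\perp/S$. So $\E=S^\perp/S$ is a symplectic bundle, with $n=N-k$. Its fibrewise Poisson structure $\sigma$ extends across $Z'$, which has codimension $k+1\geq2$. The result is of bundle type, for $K=Sp(N)$ and the $\CC^*$-action which scales $\mathbf e$.
\end{example}

\section{Invariant generalized K\"ahler structures}

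From now on we treat two cases together.
\begin{itemize}
\item[(I)] $(X,\sigma)$ is a Fano manifold of bundle type, with the class $2\pi c_1(X)$.
\item[(II)] $X$ is the projective completion of $\E=T^*\PP^n$, with zero section $Z$, divisor at infinity $Z'$, and any K\"ahler class. The tensor $\sigma$ is the inverse of the canonical symplectic form. It has positive weight on the line bundle $\E'=X\setminus Z$, and so extends to $X$.
\end{itemize}

\subsection{An adapted coframe}

On $X^\circ=X\setminus(Z\cup Z')$ we shall use a radial function $R=e^u$ and local $(1,0)$-forms
\[
\zeta=2\partial u=du+i\eta,\qquad \beta=\beta_1+i\beta_2,\qquad a_j,\ b_j\quad(1\leq j\leq n-1),
\]
which give a coframe along the symplectic leaves. The forms $\zeta$, $\beta$, $\Xi=\sum a_j\wedge b_j$ and $\Upsilon=i\sum(a_j\wedge\bar a_j+b_j\wedge\bar b_j)$ are globally defined, and
\begin{equation}\label{structure}
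d\eta=4\beta_1\wedge\beta_2+\Upsilon+\Gamma_0,\qquad
d\beta=i\eta\wedge\beta+\Xi+\tfrac12(\Gamma_1+i\Gamma_2).
\end{equation}
The $\Gamma_i$ are real $(1,1)$-forms on a complement $\HH$ to the leaves, whose complex rank we call $m$. Up to a constant factor, $\sigma$ is the inverse of the leafwise form $\Omega=R(\zeta\wedge\beta+\Xi)$.

In case (I), let $\varpi$ be the symplectic form on $\E$, scaled to be standard in suitable unitary frames. It is a holomorphic isometry $\E\to\E^*$, so it is parallel for the Chern connection $\nabla$. Let $\HH$ be the horizontal distribution and $z$ the tautological section. Put $R=|z|^2$ and $\beta=\varpi(z,\nabla z)/R$. In a frame where $z=(\sqrt R,0,\dots,0)$, we have $\zeta=2\nabla z_0/\sqrt R$ and $\beta=\nabla z_1/\sqrt R$, and we take $(a_j,b_j)=\sqrt{2/R}\,(\nabla z_{2j},\nabla z_{2j+1})$. Then \eqref{structure} holds, the $\Gamma_i$ being components of the curvature. Let $\rho$ be the pullback of the invariant K\"ahler--Einstein form in $2\pi c_1(Z)$, and set
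\[
\omega_0=\rho,\qquad\delta=0,\qquad \epsilon=\tfrac12 .
\]

In case (II), identify $X^\circ$ with the nilpotent matrices of rank one. Write these as $R\,\mathbf e_0\mathbf e_1^*$ for a unitary frame $\mathbf e_0,\dots,\mathbf e_n$, and put $\vartheta_{jk}=\mathbf e_j^*d\mathbf e_k$. Take
\[
i\eta=\vartheta_{00}-\vartheta_{11},\qquad\beta=\vartheta_{10},\qquad a_j=\vartheta_{j+1,0},\qquad b_j=\vartheta_{1,j+1}.
\]
Then $R\beta$ is the Liouville form, and the Maurer--Cartan equation gives \eqref{structure} with $m=0$. For $\delta>0$, set
\[
\omega_0=-i\delta\,d\vartheta_{00}=\delta\Big(2\beta_1\wedge\beta_2+i\sum a_j\wedge\bar a_j\Big),\qquad\rho=0,\qquad \epsilon=1 .
\]
The form $\omega_0$ is the pullback of a Fubini--Study form.

In both cases we write $s=R^2$, so that $s^{\epsilon}$ and $s^{-\epsilon}$ are squared Hermitian norms on $\E$ and $\E'$. The volume form $dV_0=(\Omega\wedge\bar\Omega)^n\wedge\rho^m$ on $\E$ has Ricci form $\rho$. It equals $s^{n-1}ds\wedge\vol$ for a fixed invariant volume form $\vol$ on the principal orbit. A dot will denote $d/du$, and $l$ the codimension of $Z'$.

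For $x\in\RR^3$, the function $(\rho+\sum x_i\Gamma_i)^m/\rho^m$ is invariant under $K$ and independent of $R$, hence constant. In case (I), scalar multiplication by unit quaternions preserves $\rho$ and $\nabla$, and rotates the triple $(\eta,2\beta_1,2\beta_2)$ through all of $SO(3)$. It therefore rotates $(\Gamma_0,\Gamma_1,\Gamma_2)$ in the same way. So there is a polynomial $\Pi$ with $\Pi(0)=1$ and
\begin{equation}\label{Pi}
\Big(\rho+\sum x_i\Gamma_i\Big)^m=\Pi(|x|^2)\,\rho^m .
\end{equation}
For the same reason, positivity of $\rho+\sum x_i\Gamma_i$ on $\HH$ depends only on $|x|$. In case (II) we put $\Pi=1$. Finally, let
\[
v(t)=t^{n-1}\Pi(t).
\]

\subsection{The reference metric}

Let $dV=e^{-\phi(u)}dV_0$ be a smooth invariant volume form on $X$, and let $\partial_u$ be the generator of real scaling with $du(\partial_u)=1$. Then $\dot\phi=2n-\operatorname{div}_{dV}\partial_u$. This function is smooth on $X$, equal to $0$ on $Z$ and to $2(n+\epsilon l)$ on $Z'$.

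\begin{lemma}\label{reference}
The given class contains a K\"ahler form $\omega_{\rm ref}=\omega_0+d(\tau_0\eta)$, with $\tau_0$ a function of $u$. The function $t_0=\tau_0(\tau_0+\delta)$ increases from $0$ to some $T>0$, and the volume form of $\omega_{\rm ref}$ is a constant multiple of $v(t_0)\,dt_0\wedge\vol$. The polynomial $\Pi$ is positive on $[0,T)$ and vanishes to order exactly $l-1$ at $T$. In case (I), $\sqrt T=n+l/2$.
\end{lemma}
\begin{proof}
In case (I), choose $dV$ with positive Ricci form, and let $\omega_{\rm ref}=\rho+i\partial\bar\partial\phi$ be that form. Then $\tau_0=\dot\phi/2$. In case (II), take $\tau_0=cs/(1+s)$; as $\delta,c>0$ vary we obtain all K\"ahler classes. The volume form is computed from \eqref{structure} and \eqref{Pi}. It is positive, and near $Z'$ it is comparable to $r^{l-1}|dr|\wedge\vol$ with $r=s^{-\epsilon}$. Since $\tau_0$ is proportional to a moment map for the circle action, it is a Morse--Bott function, and $T-t_0$ is comparable to $r$. This gives the order of vanishing.
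\end{proof}

By the Morse--Bott property, $\tau_0$ is a smooth function of $s^{\epsilon}$ near $Z$ and of $s^{-\epsilon}$ near $Z'$, with nonzero derivative at both ends.

\begin{lemma}\label{modular}
The form $\beta/R$ extends smoothly across $Z'$.
\end{lemma}
\begin{proof}
The divergence of $\sigma$ with respect to $dV_0$ vanishes, because locally $\sigma$ has constant coefficients and the density of $dV_0$ is constant along the leaves. Its divergence with respect to $dV$, the modular vector field, is therefore $\pm\dot\phi\,\sigma(\partial u)$, and this is smooth on $X$. As $\dot\phi\neq0$ on $Z'$, the vector field $\sigma(\partial u)$ is smooth there. Its contraction with $\omega_{\rm ref}$ is a nonzero constant multiple of $(2\tau_0+\delta)\bar\beta/R$.
\end{proof}

\subsection{Admissible profiles}

\begin{defn}
A smooth function $t(s)$ on $(0,\infty)$ is \emph{admissible} if $0<dt/ds<1$ and
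\begin{itemize}
\item[(a)] $t/s$ is a smooth function of $s^{\epsilon}$ up to $s=0$, where its value lies in $(0,1)$;
\item[(b)] $t$ is a smooth function of $s^{-\epsilon}$ up to $s=\infty$, where it has value $T$ and nonzero derivative.
\end{itemize}
\end{defn}

Given such a function, put $y=s-t$, $\nu=t/R$ and $\tilde\nu=y/R$. Define $\tau>0$ and a closed 2-form $F$ by
\begin{equation}\label{ansatz}
\tau(\tau+\delta)=\nu\tilde\nu=\frac{ty}{t+y},\qquad F=\omega_0+d(\tau\eta-2\nu\beta_1).
\end{equation}

\begin{prop}\label{GK}
The form $F$ extends to a symplectic generalized K\"ahler structure on $X$ in the class of $\omega_{\rm ref}$. Its Poisson tensor is a nonzero constant multiple of $\sigma$.
\end{prop}
\begin{proof}
We first work on $X^\circ$. Introduce the functions
\[
A=\dot\tau,\quad B=4\tau+2\delta,\quad C=\nu-\dot\nu,\quad \mu=2\nu-C,\quad\tilde\mu=2\tilde\nu+C .
\]
Then $\mu=2R\,dt/ds$ and $\tilde\mu=2R\,dy/ds$ are positive. Differentiating the first equation in \eqref{ansatz} gives
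\begin{equation}\label{det}
AB-C^2=\mu\tilde\mu .
\end{equation}
By \eqref{structure}, $F=\omega-\psi$, where
\begin{align*}
\omega={}&A\,du\wedge\eta+B\,\beta_1\wedge\beta_2+C(du\wedge\beta_1+\eta\wedge\beta_2)\\
&+i\sum\big((\tau+\delta)\,a_j\wedge\bar a_j+\tau\, b_j\wedge\bar b_j\big)+(\rho+\tau\Gamma_0-\nu\Gamma_1),\\
\psi={}&\mu\,(du\wedge\beta_1-\eta\wedge\beta_2)+2\nu\Re\Xi .
\end{align*}
Since $\Re(\zeta\wedge\bar\beta)$ and $\Re(\zeta\wedge\beta)$ are $du\wedge\beta_1\pm\eta\wedge\beta_2$, the form $\omega$ has type $(1,1)$ and $\psi$ has type $(2,0)+(0,2)$.

These forms are block diagonal. By \eqref{det}, Lemma~\ref{block} applies to the block $(\zeta,\beta)$ with $\xi=dt/ds$. By \eqref{ansatz}, it applies to each block $(a_j,b_j)$ with $\xi=t/s$. On $\HH$ the form $F$ has type $(1,1)$. So \eqref{brane} holds, with $Q$ the leafwise inverse of $\Im\Omega$. This $Q$ is the imaginary part of a nonzero constant multiple of $\sigma$.

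The form $\omega$ is positive along the leaves, by \eqref{det}. It is positive on $\HH$ because in case (I) we have $\tau^2+\nu^2=t<T$, and $\rho+\tau_0\Gamma_0$ is positive for $0\leq\tau_0<\sqrt T$. Put
\begin{equation}\label{h}
e^{h_1}=\frac{dt}{ds}\Big(\frac ts\Big)^{n-1}\Pi(t),\qquad e^{h_2}=\frac{dy}{ds}\Big(\frac ys\Big)^{n-1}.
\end{equation}
Lemma~\ref{block} and \eqref{Pi} give
\begin{equation}\label{volumes}
dV_F=\mathrm{const}\cdot e^{h_1}dV_0=\mathrm{const}\cdot v(t)\,dt\wedge\vol,\qquad dV_g=e^{h_2}dV_F .
\end{equation}

Next, $F-\omega_{\rm ref}$ is the differential of $(\tau-\tau_0)\eta-2\nu\beta_1$, and we claim that this 1-form is smooth on $X$. Near $Z$, the forms $s^{\epsilon}\eta$ and $R\beta$ are smooth. So are the functions $\tau_0/s^{\epsilon}$, $\tau/s^{\epsilon}$ and $\nu/R=t/s$, by (a) and \eqref{ansatz}. Near $Z'$, the function $\tau(\tau+\delta)=t-t^2/s$ is smooth in $s^{-\epsilon}$ with value $T$ at infinity. Hence $\tau-\tau_0$ is $s^{-\epsilon}$ times a smooth function, while $s^{-\epsilon}\eta$ is smooth. The form $\nu\beta=t\beta/R$ is smooth by Lemma~\ref{modular}. This proves the claim.

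Thus $F$ is smooth on $X$, and by continuity it satisfies \eqref{brane} and $\omega\geq0$. By (a) and (b), both $e^{h_2}$ and $v(t)\,dt/v(t_0)\,dt_0$ have positive limits at each end. So \eqref{volumes} shows that $\omega$ is nondegenerate along $Z$ and $Z'$. Hence $F$ tames $J$ everywhere, and Gualtieri's criterion applies.
\end{proof}

\section{The generalized scalar curvature}

When the Poisson tensor is nondegenerate, the generalized scalar curvature is known to be a weighted Laplacian of the logarithm of a volume ratio \cite{Goto1,ASU}. We need a version with transverse directions, and derive it directly from \eqref{gscal}. Let
\begin{equation}\label{w}
w=e^{h_1-h_2}=\frac{v(t)}{y^{n-1}}\frac{dt}{dy},\qquad \ell=\frac{d\log\Pi}{dt}.
\end{equation}

\begin{lemma}\label{Lee}
The Lee form satisfies $\IP{\theta-dh_1,\theta-dh_2}=0$.
\end{lemma}
\begin{proof}
On the block $(\zeta,\beta)$ the metric is
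\[
A(du^2+\eta^2)+B(\beta_1^2+\beta_2^2)-2C\,du\,\beta_2+2C\,\eta\,\beta_1 .
\]
With $\varphi=B\beta_2-C\,du$, it follows from \eqref{det} that
\begin{equation}\label{norms}
|du|^2=\frac B{\mu\tilde\mu},\qquad\IP{du,\varphi}=0,\qquad|\varphi|^2=B .
\end{equation}

On a leaf, $\omega$ differs from a closed form by $C(du\wedge\beta_1+\eta\wedge\beta_2)$. So on a leaf
\[
d\omega=(C+\dot C)\,du\wedge\eta\wedge\beta_2+C\,\big(\beta_2\wedge\Upsilon-du\wedge\Re\Xi-\eta\wedge\Im\Xi\big).
\]
The product of $\varphi$ with the first block of $\omega$ is $\mu\tilde\mu\,du\wedge\eta\wedge\beta_2$. Also $\Lambda\Xi=0$ and $\Lambda\Upsilon=(n-1)B/2\nu\tilde\nu$. The leafwise part of $d\omega$ therefore contributes
\begin{equation}\label{leafLee}
\frac{C+\dot C}{\mu\tilde\mu}\,\varphi+\frac{(n-1)C}{2\nu\tilde\nu}(\varphi+C\,du)
\end{equation}
to $\theta$.

In case (I) there is one more contribution. We have $d\omega=d\psi$, and $\psi$ is a vertical form invariant under parallel transport. So the only other component of $d\psi$ is the curvature term, with one vertical and two horizontal arguments. Its trace is $i_Y\psi$, where $Y$ is the vertical vector field such that $\alpha(Y)$ is the trace of $d\alpha$ over $\HH$ for each vertical 1-form $\alpha$. Since $Y$ is $K$-invariant, \eqref{onto} gives $a_j(Y)=b_j(Y)=0$. Differentiating \eqref{Pi} at $x=(\tau,-\nu,0)$ gives $\Lambda\Gamma_i=2x_i\ell$, so that
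\[
du(Y)=0,\qquad\eta(Y)=\tfrac12B\ell,\qquad\beta_1(Y)=-\nu\ell,\qquad\beta_2(Y)=0 .
\]
Hence $i_Y\psi=\frac12\mu\ell\,(\mu\,du-\varphi)$. In case (II) this expression is zero, so in both cases $\theta$ is its sum with \eqref{leafLee}.

On the other hand, differentiating \eqref{h} gives
\[
\dot h_1=-\frac{C+\dot C}{\mu}-\frac{(n-1)C}{\nu}+\frac{\mu\ell}2(\mu+\tilde\mu),\qquad
\dot h_2=\frac{C+\dot C}{\tilde\mu}+\frac{(n-1)C}{\tilde\nu}.
\]
Using $\mu=2\nu-C$ and $\tilde\mu=2\tilde\nu+C$, we find
\[
\theta-dh_1=L(\varphi+\tilde\mu\,du),\qquad\theta-dh_2=L(\varphi-\mu\,du),
\]
with the same factor
\[
L=\frac{C+\dot C}{\mu\tilde\mu}+\frac{(n-1)C}{2\nu\tilde\nu}-\frac{\mu\ell}2 .
\]
These two forms are orthogonal by \eqref{norms}.
\end{proof}

\begin{prop}\label{formula}
On $X^\circ$, the structure \eqref{ansatz} has
\[
\Gscal=2m-4t\ell-\frac1v\frac d{dt}\Big(v\,sB\,\frac{d\log w}{dy}\Big).
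\]
\end{prop}
\begin{proof}
By \eqref{volumes}, $f=-h_2$ and $\rho_C=\rho-i\partial\bar\partial(h_1+h_2)$. Substituting in \eqref{gscal} and using \eqref{herm}, we obtain
\begin{align*}
\Gscal&=2\Lambda\rho-\Delta(h_1+h_2)+\IP{\theta,dh_1+dh_2}-|\theta|^2+2\Delta h_2-|dh_2|^2\\
&=2\Lambda\rho-\big(\Delta\log w+\IP{df,d\log w}\big)-\IP{\theta-dh_1,\theta-dh_2}.
\end{align*}
The last term vanishes by Lemma~\ref{Lee}. Taking the trace of $\omega$ over $\HH$ gives $\Lambda\rho=m-2t\ell$. The expression in parentheses is the divergence of $\operatorname{grad}\log w$ with respect to $dV_F$. By \eqref{volumes} it equals $v^{-1}\frac d{dt}\big(v|dt|^2\frac{d\log w}{dt}\big)$. Finally $\dot t=R\mu$ and $\dot y=R\tilde\mu$, so \eqref{norms} gives $|dt|^2=sB\,dt/dy$.
\end{proof}

Define an increasing function
\[
\gamma(p)=\frac{2\kappa p}{\sqrt{\delta^2+4p}},\qquad\text{with $\kappa>0$ chosen so that }\gamma(T)=n+\epsilon l .
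\]
In case (I), Lemma~\ref{reference} gives $\kappa=1$ and $\gamma(p)=\sqrt p$.

\begin{corollary}\label{reduction}
An admissible function defines a cscGK structure if
\begin{equation}\label{ode}
y\frac{d\log w}{dy}=-\gamma(p),\qquad\text{where } p=\frac{ty}{t+y}.
\end{equation}
\end{corollary}
\begin{proof}
Since $B=2\sqrt{\delta^2+4p}$, the equation says that $sB\,d\log w/dy=-4\kappa t$. So $\Gscal=2m-4t\ell+4\kappa(n+t\ell)$. This equals $2m+4\kappa n$, because $\kappa=1$ in case (I) and $\ell=0$ in case (II).
\end{proof}

\section{Construction of metrics with constant scalar curvature}

We now find an admissible solution of \eqref{ode} under the single assumption
\begin{equation}\label{stab}
\int_0^T\big(\gamma(t)-n\big)\,v(t)\,dt>0 .
\end{equation}
We regard \eqref{w} and \eqref{ode} as a first order system for $t(y)$ and $w(y)$. In terms of $\Theta=y^nw$ and $M(t)=\int_0^tv$, the system reads
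\begin{equation}\label{system}
\frac{dM}{d\log y}=\Theta,\qquad\frac{d\Theta}{dM}=n-\gamma(p).
\end{equation}

\begin{itemize}
\item[1.] \emph{Solutions near $Z$.} Put $q=t/y$ and $x=y^{\epsilon}$. The system becomes
\[
\epsilon x\frac{dq}{dx}=\frac w{q^{n-1}\Pi(qy)}-q,\qquad
\epsilon x\frac{dw}{dx}=-w\,\gamma\Big(\frac{qy}{1+q}\Big).
\]
For each $a>0$, the right sides are analytic in $(x,q,w)$ near $(0,a,a^n)$ and vanish at that point. Their Jacobian in $(q,w)$ there has eigenvalues $-n$ and $0$, neither of which is positive. By the Briot--Bouquet theorem (see \cite[Chapter 4]{IKSY}), there is a unique analytic solution with $q(0)=a$ and $w(0)=a^n$, and it depends analytically on $a$. Since $s^{\epsilon}=x(1+q)^{\epsilon}$ and $t/s=q/(1+q)$, condition (a) holds.

Continue this solution to the maximal interval $(0,y_+)$ on which $t<T$. There $t$ and $p$ are increasing, $dt/dy>0$, and $w$ is positive and decreasing. If $y_+$ is finite, then $t\to T$ and $\Theta$ has a positive limit. Let
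\[
\mathcal A=\{a: y_+<\infty\},\qquad\mathcal B=\{a: y_+=\infty\text{ and }\lim t<T\}.
\]

\item[2.] \emph{The set $\mathcal A$ is open and contains all large $a$.} By \eqref{system}, $d\Theta/dM\geq-\gamma(T)$. If $\Theta>\gamma(T)\,(M(T)-M(t))$ at some point, then $\Theta$ is afterwards bounded below by a positive constant, and $y_+$ is finite. Conversely, if $y_+$ is finite, this inequality holds near $y_+$. So $\mathcal A$ is open.

If $y_+>1$, then $p\leq y$ gives $w\geq a^n\exp\big(-\int_0^1\gamma(y)\,dy/y\big)$ on $(0,1]$. For large $a$ this contradicts $\int_0^1wy^{n-1}dy<M(T)$.

\item[3.] \emph{The set $\mathcal B$ is open.} Suppose that at some point $y_1$ we have
\begin{equation}\label{trap}
\gamma(p)>n,\qquad M(t)+\frac{\Theta}{\gamma(p)-n}<M(T).
\end{equation}
Since $p$ increases and $\Theta$ stays positive, the second equation of \eqref{system} shows that $M$ never exceeds the value at $y_1$ of the left side of the second inequality. So $a\in\mathcal B$.

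Conversely, if $y_+=\infty$, then $\int\Theta\,d\log y$ is finite. This forces $\gamma(p)>n$ eventually, since otherwise $\Theta$ would be nondecreasing. It follows that $\Theta\to0$. If moreover $\lim t<T$, then \eqref{trap} holds for large $y_1$. So $\mathcal B$ is described by an open condition.

\item[4.] \emph{The set $\mathcal B$ contains all small $a$.} From $w\leq a^n$ we get $M(t)\leq a^ny^n/n$. The function $M(t)/t^n$ has a positive lower bound on $(0,T]$. Hence $t/y\leq c_0a$, with $c_0$ independent of $a$, and so $p\geq t/(1+c_0a)$. Integrating \eqref{system} gives
\[
0<\Theta\leq\int_0^t\Big(n-\gamma\Big(\frac{t'}{1+c_0a}\Big)\Big)v(t')\,dt' .
\]
For small $a$, the right side is negative at $t=T$, by \eqref{stab}. So $t$ stays bounded away from $T$, and $a\in\mathcal B$.

\item[5.] \emph{The intermediate solution.} The sets $\mathcal A$ and $\mathcal B$ are disjoint, open and nonempty, so some $a>0$ belongs to neither. The corresponding solution exists for all $y>0$, with $t\to T$ and $\Theta\to0$. As $s=t+y$ and $dt/dy>0$, it defines a function $t(s)$ on $(0,\infty)$ with $0<dt/ds<1$.

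\item[6.] \emph{Smoothness at $Z'$.} Take $\varsigma=T-t$ as the independent variable, and now put $x=y^{-\epsilon}$. Write $v=\varsigma^{l-1}v_1(\varsigma)$, with $v_1(0)>0$. Since $p=t/(1+tx^{1/\epsilon})$, the quantity $\Phi=(\gamma(p)-n)\,v_1$ is a smooth function of $(\varsigma,x)$, with $\Phi(0,0)=\epsilon l\,v_1(0)$. Integrating \eqref{system} from $t=T$, we obtain
\[
\frac{d\log x}{d\varsigma}=\frac{E(\varsigma)}\varsigma,\qquad
E(\varsigma)=\epsilon\,v_1(\varsigma)\Big(\int_0^1\Phi\big(r\varsigma,x(r\varsigma)\big)\,r^{l-1}dr\Big)^{-1}.
\]
Here $E\to1$ as $\varsigma\to0$. So $x=O(\varsigma^{1/2})$, and therefore $E=1+O(\varsigma^{1/2})$. The derivative of $\log(x/\varsigma)$ is $(E-1)/\varsigma$, which is integrable, so $x/\varsigma$ has a positive limit. Then $dx/d\varsigma=Ex/\varsigma$ shows that $x$ is $C^1$ up to $\varsigma=0$.

If $x$ is $C^j$ with $j\geq1$, then $E$ is $C^j$ and $(E-1)/\varsigma$ is $C^{j-1}$. So $x/\varsigma$ is $C^j$, and $x$ is $C^{j+1}$. Thus $x$ is smooth, with positive derivative at $0$. The same is true of $s^{-\epsilon}=x(1+tx^{1/\epsilon})^{-\epsilon}$, and this is condition (b).
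\end{itemize}

These six steps yield our existence theorem.

\begin{theorem}\label{exist}
In each of the following situations there is, for every $\lambda\in\CC\setminus\{0\}$, a cscGK structure in the given class with Poisson tensor $\lambda\sigma$.
\begin{itemize}
\item[(I)] $(X,\sigma)$ is a Fano manifold of bundle type with $\int_0^T(\sqrt t-n)\,v(t)\,dt>0$, and the class is $2\pi c_1(X)$.
\item[(II)] $X=\PP(T^*\PP^n\oplus\mathcal O)$ with $n\geq1$, $\sigma$ is the canonical Poisson structure, and the K\"ahler class is arbitrary.
\end{itemize}
\end{theorem}
\begin{proof}
In case (I), the inequality \eqref{stab} is assumed. In case (II) it is automatic: $\gamma(t)/t$ is strictly decreasing and $\gamma(T)=n+1$, so
\[
\int_0^T(\gamma(t)-n)\,t^{n-1}dt>\int_0^T\Big(\frac{(n+1)t}T-n\Big)t^{n-1}dt=0 .
\]
We therefore have an admissible solution of \eqref{ode}. By Proposition~\ref{GK} and Corollary~\ref{reduction}, it gives a cscGK structure with Poisson tensor $\lambda_0\sigma$ for some $\lambda_0\neq0$. The $\CC^*$-action preserves the cohomology class and scales $\sigma$ with nonzero weight. Pulling back by it, we obtain every nonzero $\lambda$.
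\end{proof}

In case (II) the automorphism group is not reductive, because $H^0(T\PP^n)\neq0$ while $H^0(T^*\PP^n)=0$. By the Matsushima--Lichnerowicz theorem, these manifolds have no K\"ahler metric of constant scalar curvature in any class.

\begin{theorem}\label{main}
Let $(X,\sigma)$ be a Poisson Fano manifold of cohomogeneity one which is Poisson K-polystable in the class $2\pi c_1(X)$. Then for all sufficiently small $\lambda\neq0$ there is a cscGK structure in $2\pi c_1(X)$ with Poisson tensor $\lambda\sigma$. If $X$ is not K\"ahler--Einstein, there is one for every $\lambda\neq0$.
\end{theorem}
\begin{proof}
Suppose that every $G$-equivariant special test configuration is Poisson. Then $X$ is K\"ahler--Einstein by (S2), and (S3) applies. Otherwise $(X,\sigma)$ is of bundle type, by Proposition~\ref{dich}, and it suffices to verify the inequality in Theorem~\ref{exist}(I).

Let $D_c$ be multiplication by $c\in\CC^*$ on $\E'$, extended to $X$. Identify $X\times\CC$ with the trivial family over $\CC^*$ by $(x,c)\mapsto(D_cx,c)$. This is a special test configuration, and its valuation is the order of vanishing along $Z'$. Since $D_c^*\sigma=c^2\sigma$, it is Poisson, with central fibre $(X,0)$. As $\sigma\neq0$, stability gives $\mathrm{DF}>0$.

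The log discrepancy of the valuation is $l$. Its expected vanishing order is the mean of the moment map of the circle action, normalized to vanish on $Z'$. The form $\eta$ takes the value $2$ on the generator of the circle acting on $\E$, so this moment map is $2(\sqrt T-\tau_0)$. By (S1) and Lemma~\ref{reference}, $\mathrm{DF}$ is a positive multiple of
\begin{equation}\label{DF}
\int_0^T\big(l-2\sqrt T+2\sqrt t\,\big)\,v(t)\,dt=2\int_0^T(\sqrt t-n)\,v(t)\,dt .
\end{equation}
This gives the required inequality.
\end{proof}

\begin{corollary}\label{odd}
Let $X=IG(k+1,2N+1)$ with $1\leq k\leq N-1$, and let $\sigma$ be the Poisson structure of Example~\ref{grass}. Then $X$ is K-unstable, but for every $\lambda\neq0$ it has a cscGK structure in $2\pi c_1(X)$ with Poisson tensor $\lambda\sigma$.
\end{corollary}
\begin{proof}
Here $l=k+1$. The form $d\eta$ is proportional to the curvature of the tautological line bundle on the isotropic flag manifold $\PP(\E)$, whose weight is $\pm\varepsilon_{k+1}$ in the standard notation for $Sp(N)$. The horizontal roots which pair nontrivially with this weight are the $2k$ roots $\varepsilon_i\pm\varepsilon_{k+1}$ with $i\leq k$. So $\Gamma_0$ has complex rank $2k$, and $\deg\Pi\leq k$. By Lemma~\ref{reference}, $\Pi=(1-t/T)^k$.

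Evaluating two beta integrals, we find that the mean of $\sqrt t$ with respect to $v\,dt$ is
\[
c_k=\Big(n+\frac{k+1}2\Big)\prod_{i=0}^k\frac{2n+2i}{2n+2i+1}.
\]
For fixed $n$ we have $c_0=n$, and for $k\geq1$
\[
\frac{c_k}{c_{k-1}}=\frac{2n+k+1}{2n+k}\cdot\frac{2n+2k}{2n+2k+1}>1 .
\]
So $c_k>n$, and Theorem~\ref{exist} applies. By \eqref{DF}, the product test configuration of the opposite $\CC^*$-action has $\mathrm{DF}<0$.
\end{proof}

The instability in the corollary is known \cite{Fujita1,Delcroix1}.

\begin{example}
The smallest case is $IG(2,5)$, a hyperplane section of the Grassmannian $Gr(2,5)$. This is the quintic del Pezzo fivefold. Here $n=k=1$, $T=4$ and $c_1=16/15$. The Poisson structure has generic rank two, and the structures we have constructed have $\Gscal=10$.
\end{example}

\section{Relation to the K\"ahler--Einstein equation}

In case (I), replacing $p$ by $t$ in \eqref{system} gives the equation for a K\"ahler--Einstein metric of Koiso--Sakane type \cite{KS}. That equation has a solution with $\Theta=0$ at both ends only if the mean of $\sqrt t$ equals $n$, which is the vanishing of the Futaki invariant. For our system the corresponding condition is
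\[
\int_0^T\Big(\sqrt{\frac{ty}{t+y}}-n\Big)\,v(t)\,dt=0 .
\]
Since $ty/(t+y)<t$, the inequality \eqref{stab} is necessary as well as sufficient for \eqref{ode} to have an admissible solution. The Poisson tensor can thus absorb a Futaki invariant of one sign only, and this is the sign selected by Poisson K-polystability. The structures we obtain for different $\lambda$ are all isometric, so they do not approach a K\"ahler metric as $\lambda\to0$.

For manifolds of bundle type, the proof used the stability hypothesis on just one test configuration. The converse half of the conjecture therefore predicts that this single inequality implies Poisson K-polystability, and in particular that the odd symplectic Grassmannians are Poisson K-polystable. We have not proved this, and our method says nothing about Poisson structures with less symmetry.

\begin{thebibliography}{99}
\bibitem{AI} B. Alexandrov and S. Ivanov, \emph{Vanishing theorems on Hermitian manifolds}, Differential Geom. Appl. 14 (2001).
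\bibitem{AGG} V. Apostolov, P. Gauduchon and G. Grantcharov, \emph{Bihermitian structures on complex surfaces}, Proc. London Math. Soc. 79 (1999).
\bibitem{APS} V. Apostolov, B. Pym and J. Streets, \emph{Poisson K-stability and the semiclassical Yau--Tian--Donaldson correspondence}, arXiv:2607.06688.
\bibitem{ASU} V. Apostolov, J. Streets and Y. Ustinovskiy, \emph{The Riemannian and symplectic geometry of the space of generalized K\"ahler structures}, arXiv:2302.07314.
\bibitem{Besse} A. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).
\bibitem{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).
\bibitem{Calabi} E. Calabi, \emph{Extremal K\"ahler metrics}, in Seminar on Differential Geometry, Princeton, 1982.
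\bibitem{DS} V. Datar and G. Sz\'ekelyhidi, \emph{K\"ahler--Einstein metrics along the smooth continuity method}, Geom. Funct. Anal. 26 (2016).
\bibitem{Delcroix1} T. Delcroix, \emph{K-stability of Fano spherical varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem{Delcroix2} T. Delcroix, \emph{The Yau--Tian--Donaldson conjecture for cohomogeneity one manifolds}, arXiv:2011.07135.
\bibitem{Fujita1} K. Fujita, \emph{Examples of K-unstable Fano manifolds with the Picard number 1}, Proc. Edinb. Math. Soc. 60 (2017).
\bibitem{Fujita2} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbb Q$-Fano varieties}, J. Reine Angew. Math. 751 (2019).
\bibitem{Gauduchon} P. Gauduchon, \emph{La 1-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. 267 (1984).
\bibitem{Goto1} R. Goto, \emph{Scalar curvature as moment map in generalized K\"ahler geometry}, J. Symplectic Geom. 18 (2020).
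\bibitem{Goto2} R. Goto, \emph{Matsushima--Lichnerowicz type theorems of Lie algebra of automorphisms of generalized K\"ahler manifolds of symplectic type}, Math. Ann. 384 (2022).
\bibitem{Gualtieri} M. Gualtieri, \emph{Branes on Poisson varieties}, in The Many Facets of Geometry, Oxford, 2010.
\bibitem{Hitchin} N. Hitchin, \emph{Instantons, Poisson structures and generalized K\"ahler geometry}, Comm. Math. Phys. 265 (2006).
\bibitem{IKSY} K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, \emph{From Gauss to Painlev\'e}, Vieweg, 1991.
\bibitem{KS} N. Koiso and Y. Sakane, \emph{Non-homogeneous K\"ahler--Einstein metrics on compact complex manifolds}, in Lecture Notes in Math. 1201, Springer, 1986.
\bibitem{Li} C. Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. 166 (2017).
\bibitem{Mihai} I. A. Mihai, \emph{Odd symplectic flag manifolds}, Transform. Groups 12 (2007).
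\bibitem{Pasquier} B. Pasquier, \emph{On some smooth projective two-orbit varieties with Picard number 1}, Math. Ann. 344 (2009).
\bibitem{Polishchuk} A. Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. 84 (1997).
\bibitem{Timashev} D. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.
\end{thebibliography}
\end{document}
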